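\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
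\title{Exact asymptotics of the truncation error for time-periodic flow past a translating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a time-periodic Navier--Stokes flow past a translating body is approximated in the truncated domains $\Omega\cap B_R$. Eiter and Silvestre bounded the error by $CR^{-1/2}$ for small data with constant boundary flux. We treat all nondegenerate flows with the usual wake decay, of any size and with any flux. The truncated problems have locally unique solutions, and the error is $O(R^{-1})$ in the energy norm and $O(R^{-2})$ on bounded sets. We also identify the leading term of the error in both senses. It is determined by the dipole coefficient $F$ of the mean pressure, and the two rates are attained if and only if $F\neq0$.
\end{abstract}

\noindent\textbf{MSC2020:} 35Q30, 76D05, 76D07, 35B10, 35B25\\
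\textbf{Keywords:} Navier--Stokes equations, periodic flow, artificial boundary conditions, optimal error estimates, boundary layer.

\tableofcontents

\section{Introduction}

Let a rigid body move with constant velocity $\zeta\in\R^3\setminus\{0\}$ through an incompressible fluid of unit viscosity. Seen from the body, the fluid fills an exterior domain $\Omega$ with boundary $\Sigma$. A flow of period $\mathcal T$, driven by a force $f$ and a boundary velocity $h$, is a solution of
\begin{equation}\label{eq:ext}
\left\{\ \begin{aligned}
\partial_tu-\Delta u-\zeta\cdot\nabla u+u\cdot\nabla u+\nabla p&=f,\quad \Div u=0&&\text{in }\T\times\Omega,\\
u&=h&&\text{on }\T\times\Sigma,\\
u(t,x)&\to0&&\text{as }|x|\to\infty,
\end{aligned}\right.
\end{equation}
where $\T=\R/\mathcal T\Z$. We assume that $\Omega$ is a Lipschitz domain and $0\notin\overline\Omega$.

To compute such a flow, one cuts off $\Omega$ at a radius $R$ and imposes an artificial boundary condition there. For the condition considered below, steady flows with small data were treated by Deuring and Kra\v cmar \cite{DK}, and a linear steady problem with rotation in \cite{DKN}. Upper bounds of order $R^{-1}$ for steady problems go back to these works. For a fluid at rest at infinity, the truncation error was analyzed asymptotically and pointwise by Nazarov and Specovius-Neugebauer \cite{NS1,NS2}. The time-periodic problem was studied by Eiter and Silvestre \cite{ES}, whose paper is our starting point.

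\medskip
\textbf{\emph{Formulation of the problem}}. Let $\Omega_R=\Omega\cap B_R$, $n=x/|x|$, $\partial_r=n\cdot\nabla$ and $s(x)=(|\zeta||x|+\zeta\cdot x)/2$. The truncated problem of \cite{ES} reads
\begin{equation}\label{eq:trunc}
\left\{\ \begin{aligned}
\partial_tv-\Delta v-\zeta\cdot\nabla v+v\cdot\nabla v+\nabla q&=f,\quad\Div v=0&&\text{in }\T\times\Omega_R,\\
v&=h&&\text{on }\T\times\Sigma,\\
\cB_R(v,q)&=0&&\text{on }\T\times\partial B_R,
\end{aligned}\right.
\end{equation}
with
\[
\cB_R(v,q)=\partial_rv-qn-\tfrac12(v\cdot n)v+\frac{1+s}{R}\,v .
\]
For small data whose total flux through $\Sigma$ is constant in time, \cite[Theorem 5.1]{ES} states that weak solutions $u_R$ of \eqref{eq:trunc} satisfy
\begin{equation}\label{eq:old}
\norm{\nabla(u_R-u)}_{L^2(\T\times\Omega_R)}+\norm{u_R-u}_{L^2(\T\times\partial B_R)}\le CR^{-1/2}.
\end{equation}
We keep the boundary condition and determine the true size of the error, without these two restrictions on the data.

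\medskip
\textbf{\emph{Notations}}. We write $B^r=\{|x|>r\}$, $B_{r,r'}=B^r\cap B_{r'}$ and $\Sph=\partial B_1$, and fix $S_0\ge2$ with $\Sigma\subset B_{S_0}$. The norms of $L^q(D)$ and $H^1(D)$ are $\norm{\cdot}_{q,D}$ and $\norm{\cdot}_{H^1(D)}$, and $(\cdot,\cdot)$ is the Hermitian $L^2$ product. The measure on $\T$ has mass one. With $\omega=2\pi/\mathcal T$, we expand time-periodic functions as $v=\sum_kv_ke^{ik\omega t}$ and set $v_\perp=v-v_0$. On time-independent vectors, the subscripts $1,2,3$ denote components. We use the weights $\nu^a_b=|x|^a(1+s)^b$ and the space
\[
\cD=\{w\in L^6(\R^3)^3:\ \nabla w\in L^2,\ \Div w=0,\ w=0\text{ outside }\Omega\}.
\]
Constants $C$ may depend on the exterior flow, but never on $R$, $r$ or $k$.

Throughout, we assume that for some $\delta>0$
\begin{equation}\label{eq:data}
h\in H^1(\T;H^{1/2}(\Sigma)^3),\qquad |f|\le C\big(\nu^{-5/2}_{-1}+|x|^{-3-\delta}\big).
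\end{equation}
Borrowing Finn's term, we call a distributional solution of \eqref{eq:ext} \emph{physically reasonable} if $u\in L^\infty(\T\times\Omega)$, $\nabla u\in L^2(\T\times\Omega)$ and, for $|x|\ge S_0$,
\begin{equation}\label{eq:PR}
|u_0|\le C\nu^{-1}_{-1},\quad|\nabla u_0|\le C\nu^{-3/2}_{-3/2},\quad
|u_\perp|\le C|x|^{-2},\quad|\nabla u_\perp|\le C|x|^{-3}.
\end{equation}
None of these constants has to be small. The solutions in \cite[Theorem 5.1]{ES} are of this kind. By \cite[Section 3]{ES2}, the bounds \eqref{eq:PR} also hold for weak solutions of any size in a Serrin class, if $\Sigma$ and the data are regular and $f$ has compact support. We call $u$ \emph{nondegenerate} if
\begin{equation}\label{eq:lin}
\partial_tw-\Delta w-\zeta\cdot\nabla w+u\cdot\nabla w+w\cdot\nabla u+\nabla q=0\quad\text{in }\T\times\Omega
\end{equation}
has no distributional solution with $0\ne w\in L^2(\T;\cD)$. This holds whenever $\esssup|x||u|<1/2$, and hence for the small solutions of \cite{ES}. It also holds for all multiples $\lambda u$ of a given flow outside a discrete set of $\lambda$ (Remark~\ref{rem:generic}).

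\medskip
\textbf{\emph{Main results}}. Let $u$ be physically reasonable and nondegenerate. Theorem~\ref{thm:exist} shows that, for large $R$, problem \eqref{eq:trunc} has exactly one weak solution $u_R$ in a neighborhood of $u$ of fixed radius, and that \eqref{eq:old} holds with $R^{-1}$ in place of $R^{-1/2}$. For small flows there is no other weak solution at all.

Theorem~\ref{thm:main} gives the leading term of the error. The mean pressure behaves at infinity like $F\cdot x/(4\pi|x|^3)$ for a vector $F$. Let $F_D$ and $F_L$ be its drag and lift components, that is, its parts parallel and orthogonal to $\zeta$. Then
\begin{align*}
R^2\norm{\nabla(u_R-u)}^2_{L^2(\T\times\Omega_R)}&\to|\zeta|^{-1}\big(\alpha_D|F_D|^2+\alpha_L|F_L|^2\big),\\
R^2\norm{u_R-u}^2_{L^2(\T\times\partial B_R)}&\to|\zeta|^{-2}\big(\gamma_D|F_D|^2+\gamma_L|F_L|^2\big)
\end{align*}
with positive absolute constants. On bounded sets, $R^2(u_R-u)$ converges in $L^2(\T;H^1)$ to a solution of \eqref{eq:lin} with velocity $|\zeta|^{-1}(\kappa_DF_D+\kappa_LF_L)$ at infinity, where $\kappa_D,\kappa_L>0$ are again absolute. To leading order, the body therefore feels the truncation as a change of the free stream of size $R^{-2}$. To our knowledge, these limits and the treatment of large flows are new for steady flow with $\zeta\neq0$ as well.

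The variational setting comes from \cite{DK,ES}. The existence proof follows the scheme of Brezzi, Rappaz and Raviart \cite{BRR} for nonsingular solutions, and the local estimate is a duality argument of Aubin--Nitsche type. The size of the gradient error is explained by an exponential layer on the outflow half of $\partial B_R$. Such layers are known from vanishing viscosity limits with permeable walls \cite{TW}; see also \cite{HS} for artificial boundaries at small viscosity.

\medskip
\textbf{\emph{Structure of the paper}}. Section~\ref{sec:pre} collects linear estimates. In Section~\ref{sec:res} we compute the residual of the exterior flow in the artificial boundary condition. Section~\ref{sec:exist} treats existence, uniqueness and the upper bound. Section~\ref{sec:ball} analyzes an Oseen problem in a large ball, from which the asymptotics of the error are derived in Section~\ref{sec:err}.

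\section{Fundamental solutions and function spaces}\label{sec:pre}

Problems \eqref{eq:ext} and \eqref{eq:trunc} are invariant under rotations and under the substitution $u(t,x)=|\zeta|u'(|\zeta|^2t,|\zeta|x)$, $R'=|\zeta|R$. The latter leaves $F$ and $\esssup|x||u|$ unchanged. Except in the statements of Theorems~\ref{thm:exist} and~\ref{thm:main}, we therefore take
\[
\zeta=-e_1,\qquad\mu:=n\cdot e_1,\qquad\beta:=\frac{s}{|x|}=\frac{1-\mu}2 .
\]
The linear parts of our operators ($+$) and of their adjoints ($-$) are
\[
\cL_k^\pm=\pm(ik\omega+\partial_1)-\Delta,\qquad
\cB^\pm(v,q)=\partial_rv-qn+\Big(\frac1R+\frac{1\mp\mu}2\Big)v .
\]

\subsection{Fundamental solutions}

Let $E=1/(4\pi|x|)$ and $P=-\nabla E$. Let $\Gamma$ be the steady Oseen tensor and $\Gamma^\pm(x)=\Gamma(\pm x)$. For $e\in\R^3$, the distribution $\cL_0^\pm\Gamma^\pm e+\nabla(P\cdot e)$ is $e$ times the Dirac mass. We recall from \cite{Fa,Ga} that
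\begin{equation}\label{eq:Gamma}
|\Gamma|\le C\nu^{-1}_{-1}\quad(x\ne0),\qquad|\nabla^j\Gamma|\le C\nu^{-1-j/2}_{-1-j/2}\quad(|x|\ge1,\ j=1,2).
\end{equation}
For $r\ge2$ and $|y|\le r/4$ we have
\begin{equation}\label{eq:surf}
\int_{\partial B_r}\nu^{-a}_{-b}(y\pm x)\,\mathrm dS(x)\le
\begin{cases}Cr^{1-a},&b>1,\\ Cr^{1-a}\log r,&b=1.\end{cases}
\end{equation}
Indeed, $x\mapsto(y\pm x)/|y\pm x|$ maps $\partial B_r$ bijectively onto $\Sph$ with Jacobian comparable to $r^{-2}$. So the integral is at most $Cr^{2-a}\int_{-1}^1(1+r(1-\mu))^{-b}\,\mathrm d\mu$.

Since $4|x|s\ge x_2^2+x_3^2$, the tensor $\Gamma$ lies in weak $L^2$. The weak Young inequality, Plancherel's theorem and the Sobolev inequality give
\begin{equation}\label{eq:conv}
\norm{\Gamma^\pm*N}_3+\norm{\Gamma^\pm*N}_6+\norm{\nabla\Gamma^\pm*N}_2+\norm{P*N}_2\le C\norm N_{6/5}.
\end{equation}
Splitting $N$ at $|x|=r/2$, we deduce for $r\ge4$
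\begin{equation}\label{eq:tail}
\norm{\nabla\Gamma^\pm*N}_{2,B^r}+\norm{P*N}_{2,B^r}\le C\big(r^{-1/2}\norm N_{1,B_{r/2}}+\norm N_{6/5,B^{r/2}}\big).
\end{equation}

Outside the wake we shall meet the potential $\Psi_F=-\frac1{4\pi}F\cdot\nabla\log(|x|-x_1)$, which satisfies $\partial_1\Psi_F=-P\cdot F$. On $\Sph\setminus\{e_1\}$, differentiation gives
\begin{equation}\label{eq:g}
\nabla\Psi_F=-\frac{(\sH-n\otimes n)F}{4\pi(1-\mu)},\qquad
g_F:=(P\cdot F)n-\beta\nabla\Psi_F=\frac{(\sH+n\otimes n)F}{8\pi},
\end{equation}
with the reflection $\sH=\sH(n)=\mathsf I-(n-e_1)\otimes(n-e_1)/(1-\mu)$. Let $(e_1,e_\rho,e_\varphi)$ be the cylindrical frame. Write $n=\mu e_1+\sin\theta\,e_\rho$ and $e_\theta=-\sin\theta\,e_1+\mu e_\rho$. Then
\begin{equation}\label{eq:H}
\sH(\pm n)e_1=\pm n,\qquad\sH(\pm n)e_\rho=\mp e_\theta,\qquad\sH(\pm n)e_\varphi=e_\varphi .
\end{equation}

\subsection{Function spaces}

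For $R\ge2S_0$, let $V_R$ consist of the solenoidal fields in $H^1(B_R)^3$ that vanish outside $\Omega$. They have zero flux through $\partial B_R$. Spaces are complexified when we deal with Fourier coefficients. On $H^1(\Omega_R)^3$ we use the norms
\begin{gather*}
\norm v_R^2=\norm{\nabla v}_2^2+\Big(\frac1R+\frac{|\zeta|}2\Big)\norm v_{2,\partial B_R}^2,\qquad
\norm v_{R,k}^2=\norm v_R^2+|k|\norm v_2^2,\\
|v|_R=\norm v_3+\norm v_{2,\partial B_R}.
\end{gather*}
Extension into the body and scaling to $B_1$ show that $\norm v_6+\norm v_{4,\partial B_R}\le C\norm v_R$. Interpolation and integration of $\Div(|\phi|^2x)$ then give $|\phi|_R^2\le C\norm\phi_2\norm\phi_R$ on $V_R$. Hence
\begin{equation}\label{eq:emb}
|\phi|_R\le CR^{1/2}\norm\phi_R,\qquad|\phi|_R\le C|k|^{-1/4}\norm\phi_{R,k}\qquad(\phi\in V_R,\ k\ne0).
\end{equation}
For $v\in H^1(B^r)$ we similarly have
\begin{equation}\label{eq:trace}
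\norm v_{2,\partial B_r}^2\le2\norm v_{2,B^r}\norm{\nabla v}_{2,B^r},\qquad
\norm v_{4,\partial B_r}+\norm v_{6,B^r}\le C\norm{\nabla v}_{2,B^r}.
\end{equation}

For time-periodic fields we set
\[
\norm v_{\T,R}^2=\int_\T\norm v_R^2\dt,\qquad
\norm v_X=\big\|(\norm{v_k}_{R,k})_k\big\|_{\ell^2},\qquad
\norm v_Y=\big\|(\norm{v_k}_{R,k})_k\big\|_{\ell^{6/5}} .
\]
The real $V_R$-valued functions with finite $X$- or $Y$-norm form the spaces $X_R\supset Y_R$. By the Hausdorff--Young inequality and \eqref{eq:emb},
\begin{equation}\label{eq:Y}
\Big(\int_\T\norm w_R^6\dt\Big)^{1/6}\le\norm w_Y,\qquad\sup_t|w(t)|_R\le CR^{1/2}\norm w_Y\qquad(w\in Y_R).
\end{equation}
The first bound holds for $H^1(\Omega_R)$-valued functions as well.

For a sequence $\ell=(\ell_k)$ of antilinear functionals on $V_R$, we put $\langle\ell,\phi\rangle=\sum_k\ell_k(\phi_k)$. We denote by $\norm\ell_{*,q}$ the $\ell^q$-norm of the sequence of norms of $\ell_k$ dual to $\norm\cdot_{R,k}$. Functions on $\T\times\Omega_R$ or $\T\times\partial B_R$ define such sequences by integration.

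\subsection{The Oseen system outside a ball}

Let $\chi_r=\chi(\cdot/r)$, where $\chi$ is smooth, vanishes near $\overline{B_{1/2}}$ and equals $1$ near $\overline{B^1}$.

\begin{lem}\label{lem:out}
Let $S\ge S_0$. Let $v\in L^6(B^S)^3$ be solenoidal, with $\nabla v\in L^2$ and zero flux through $\partial B_S$. Suppose that $\cL_k^\pm v+\nabla q=G\in L^{6/5}\cap L^2$ in $B^S$. Then there is a field $N$ with $N=0$ in $B_S$, $N=G$ in $B^{2S}$ and
\[
\norm N_{2,B_{2S}}\le C(S)\big(\norm G_{2,B_{S,2S}}+\norm v_{H^1(B_{S,2S})}+|k|\norm v_{2,B_{S,2S}}\big),
\]
such that $q=P*N$ in $B^{2S}$ after a constant is added to $q$. If $k=0$, then $v=\Gamma^\pm*N$ in $B^{2S}$. For $r\ge4S$,
\begin{equation}\label{eq:cacc}
\norm{\nabla(\chi_rq)}_2\le C\big(\norm G_{2,B^{r/2}}+r^{-1}\norm q_{2,B^{r/2}}\big).
\end{equation}
If $k\ne0$, then $v\in H^2(B^{2S})$. In this case, with
\[
M_k(r):=\norm G_{2,B^{r/2}}+r^{-1}\big(\norm q_{2,B^{r/2}}+\norm v_{H^1(B^{r/2})}\big),
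\]
we have for $r,R\ge4S$ and $\phi\in V_R$
\begin{gather}
\norm{\nabla^2v}_{2,B^r}+|k|^{1/2}\norm{\nabla v}_{2,B^r}+|k|\norm v_{2,B^r}\le CM_k(r),\label{eq:per1}\\
|(\cB^\pm(v,q),\phi)_{\partial B_R}|\le C|k|^{-1/2}M_k(R)\norm\phi_{R,k}.\label{eq:per2}
\end{gather}
\end{lem}

\begin{proof}
Normalize $q$ to have mean zero on $B_{S,2S}$. Its $L^2$-norm there is bounded by the $H^{-1}$-norm of $\nabla q$. Let $\mathsf B$ be the Bogovski\u\i\ operator of this shell. It is a right inverse of the divergence on functions of mean zero, bounded from $L^2$ to $H^1_0$ and from $H^1_0$ to $H^2_0$ \cite[Section III.3]{Ga}. Put
\[
\tilde v=\chi_{2S}v-\mathsf B[\nabla\chi_{2S}\cdot v],\qquad\tilde q=\chi_{2S}q,\qquad N=\cL_k^\pm\tilde v+\nabla\tilde q .
\]
The product rule gives the estimate of $N$. The field $\nabla(\tilde q-P*N)$ is harmonic and lies in $H^{-1}+L^6$, so it vanishes. By the Fourier transform, $\cL_k^\pm$ is injective on $L^6$. This gives the representation for $k=0$. Testing $\Delta(P*N)=\Div N$ with $\chi_r^2\,P*N$ yields \eqref{eq:cacc}.

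For $k\neq0$, distinguishing whether or not $|\xi_1|\le|k|\omega/2$ shows that
\[
\big||\xi|^2\pm i(k\omega+\xi_1)\big|\ge C^{-1}(|\xi|^2+|k|).
\]
Hence $\tilde v\in H^2$. Since $\norm{\cL_k^\pm(\chi_rv)}_2\le CM_k(r)$ by \eqref{eq:cacc}, we also obtain \eqref{eq:per1}. By \eqref{eq:trace}, the norms of $v$ and $\nabla v$ in $L^2(\partial B_R)$ are at most $C|k|^{-1/4}M_k(R)$. Now \eqref{eq:per2} follows from \eqref{eq:emb}, \eqref{eq:cacc} and $(qn,\phi)_{\partial B_R}=(\nabla(\chi_Rq),\phi)$.
\end{proof}

When summing such estimates over $k$, we use Minkowski's inequality in the form
\begin{equation}\label{eq:mink}
\sum_k\norm{G_k}_{q,D}^2\le\norm{[G]}_{q,D}^2\quad(1\le q\le2),\qquad[G](x):=\norm{G(\cdot,x)}_{L^2(\T)}.
\end{equation}

\section{The exterior flow on the artificial boundary}\label{sec:res}

We now determine how far the exterior flow is from satisfying $\cB_R=0$. Constant multiples of $n$ annihilate $V_R$ and can be discarded. This disposes of the slowly decaying pressure generated by a time-dependent flux.

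\begin{thm}\label{thm:res}
Let $(u,p)$ be physically reasonable. After a constant is added to $p_0$, there is $F\in\R^3$ with
\begin{equation}\label{eq:F}
R^2p_0(R\,\cdot)\to P\cdot F\quad\text{in }L^2(\Sph)\text{ as }R\to\infty .
\end{equation}
For large $R$, one can add constant multiples of $n$ to the Fourier coefficients of $\cB_R(u,p)$ so that the resulting function $\cR$ has the following properties.
\begin{enumerate}
\item[(a)] $\norm\cR_{L^2(\T\times\partial B_R)}\le CR^{-1}$ and $\norm{\cR_\perp}_{*,6/5}\le CR^{-3/2}$.
\item[(b)] $g^R:=-R^2\cR_0(R\,\cdot)\to g_F$ in $L^2(\Sph)$.
\item[(c)] On $\Sph^-=\Sph\cap\{\mu\le0\}$, the function $g^R$ is the sum of a term that converges to $g_F$ in $C^{1/2}(\Sph^-)$ and a term bounded by $C/R$.
\end{enumerate}
\end{thm}

We begin with the regularity in time and with the steady part.

\begin{lem}\label{lem:time}
We have $\sum_{k\ne0}\big(|k|\norm{\nabla u_k}_{2,\Omega}^2+k^2\norm{u_k}_{2,\Omega}^2\big)<\infty$. In particular, $\norm u_Y\le C$.
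\end{lem}

\begin{proof}
Let $\tilde h\in H^1(\T;H^1(\Omega)^3)$ be a solenoidal extension of $h$, see \cite[Lemma 4.3]{ES}. The function $H=f-u\cdot\nabla u-\partial_1u-\partial_t\tilde h$ lies in $L^2(\T\times\Omega)$. For $k\ne0$ we test the $k$-th equation with $v=u_k-\tilde h_k\in H^1_0(\Omega)^3$ and find
\[
ik\omega\norm v_2^2+\norm{\nabla v}_2^2=(H_k,v)-(\nabla\tilde h_k,\nabla v).
\]
Thus $k^2\norm v_2^2+|k|\norm{\nabla v}_2^2\le C(\norm{H_k}_2^2+|k|\norm{\nabla\tilde h_k}_2^2)$, which is summable. The last claim follows from \eqref{eq:trace} and H\"older's inequality, since $(|k|^{-1/2})\in\ell^3$.
\end{proof}

\begin{lem}\label{lem:steady}
Let $\cL_0^+v+\nabla q=G$ and $\Div v=0$ in $B^{S_0}$. Assume that $v$ obeys the bounds for $u_0$ in \eqref{eq:PR} and $G$ the bound for $f$ in \eqref{eq:data}. After a constant is added to $q$, there is $F\in\R^3$ such that
\[
q^R:=R^2q(R\,\cdot)\to P\cdot F,\qquad v^R:=R^2v(R\,\cdot)\to\nabla\Psi_F\qquad\text{in }C^{1/2}_{\rm loc}(\{s>0\}).
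\]
Moreover, $q^R\to P\cdot F$ and $R^2\cB^+(v,q)(R\,\cdot)\to-g_F$ in $L^2(\Sph)$.
\end{lem}

\begin{proof}
By \eqref{eq:surf},
\begin{equation}\label{eq:Gdecay}
\norm G_1\le C,\qquad\norm G_{6/5,B^r}\le Cr^{-1/2},\qquad\norm G_{2,B^r}\le Cr^{-3/2}.
\end{equation}
Let $m=\int_{\partial B_{S_0}}v\cdot n$. Lemma~\ref{lem:out}, applied to $(v-mP,q+mP_1)$, gives $q=P*N-mP_1$ in $B^{2S_0}$ with $N\in L^1$. So $q^R\to P\cdot F$ as distributions on $\R^3\setminus\{0\}$, where $F=\int N-me_1$. By \eqref{eq:tail} and \eqref{eq:cacc},
\begin{equation}\label{eq:qdecay}
\norm q_{2,B^r}\le Cr^{-1/2},\qquad\norm{\nabla q}_{2,B^r}\le Cr^{-3/2}.
\end{equation}
Hence $q^R$ is bounded in $H^1(B^1)$, and its traces converge in $L^2(\Sph)$.

We have $\partial_1v^R-R^{-1}\Delta v^R+\nabla q^R=G^R$, where $G^R=R^3G(R\,\cdot)\to0$ locally uniformly on $\{s>0\}$. As $\Delta q^R=\Div G^R$, the family $q^R$ is bounded in $W^{1,7}_{\rm loc}(\{s>0\})$. It therefore converges in $C^{1/2}_{\rm loc}$. Further, $|v^R|\le C(|x|s)^{-1}$ and $|\nabla v^R|\le C(|x|s)^{-3/2}$, so $v^R$ is precompact in the same space. Every limit $V$ satisfies $\partial_1V=-\nabla(P\cdot F)$ and tends to zero as $x_1\to-\infty$. Thus $V=\nabla\Psi_F$. Since $|(R^{-1}+\beta)v^R|\le C$ on $\Sph$, this function tends to $\beta\nabla\Psi_F$ in $L^2(\Sph)$.

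It remains to show that $\norm{\partial_rv}_{2,\partial B_R}=o(R^{-1})$. With $\eta=\chi_R-\chi_{4R}$ we write $\cL_0^+(\eta v)=H+H'$, where
\[
H=\eta(G-\nabla q)-2\nabla\eta\cdot\nabla v-v\Delta\eta,\qquad H'=v\,\partial_1\eta .
\]
On $B_{R/2,4R}$ we have $\norm v_2\le C$ and $\norm{\nabla v}_2\le CR^{-1/2}$. Therefore $\norm H_2+\norm{\nabla H'}_2\le CR^{-3/2}$ and $\norm{H'}_2\le CR^{-1}$. The multiplier $i\xi_1/(|\xi|^2+i\xi_1)$ is bounded by $\min\{1,|\xi|^{-1}\}$, so
\[
\norm{\partial_1(\eta v)}_2\le CR^{-1},\qquad\norm{\nabla\partial_1(\eta v)}_2\le CR^{-3/2}.
\]
By \eqref{eq:trace}, $\norm{\partial_1v}_{2,\partial B_R}\le CR^{-5/4}$. Finally, $|n-e_1|^2=4s/R$ on $\partial B_R$. Hence $|\partial_rv-\partial_1v|\le C\nu^{-2}_{-1}$, and this function has norm $O(R^{-3/2})$ in $L^2(\partial B_R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
By \eqref{eq:PR}, $|u|\le C\nu^{-1}_{-1}$ and $|\nabla u|\le C\nu^{-3/2}_{-3/2}$ in $B^{S_0}$. So $G=f-u\cdot\nabla u$ obeys the bound for $f$ there, and Lemma~\ref{lem:steady} applies to $(u_0,p_0)$. The term $(u\cdot n)u$ is $O(R^{-3/2})$ in $L^2(\partial B_R)$, uniformly in $t$. For $\mu\le0$, the terms $(u\cdot n)u$, $\partial_ru_0$ and $u_0/R$ are $O(R^{-3})$ pointwise. This proves \eqref{eq:F}, (b) and (c).

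Let $k\ne0$. The flux $m(t)=\int_{\partial B_{S_0}}u\cdot n$ belongs to $H^1(\T)$. We apply Lemma~\ref{lem:out} to
\[
v_k=u_k-m_kP,\qquad q_k=p_k-ik\omega m_kE+m_kP_1,
\]
which solve $\cL_k^+v_k+\nabla q_k=G_k$. The function $[G]$ satisfies \eqref{eq:Gdecay}. So Lemma~\ref{lem:time}, \eqref{eq:tail}, \eqref{eq:mink} and \eqref{eq:PR} give
\begin{equation}\label{eq:Msum}
\sum_{k\ne0}\norm{q_k}_{2,B^r}^2\le Cr^{-1},\qquad\sum_{k\ne0}M_k(R)^2\le CR^{-3}.
\end{equation}
On $\partial B_R$, the fields $En$, $P$ and $\partial_rP$ are constant multiples of $n$, and $\mu P=P_1n$. We may thus take
\[
\cR_k=\cB^+(v_k,q_k)+\tfrac12m_kP_1n-\tfrac12\big((u\cdot n)u\big)_k .
\]
The first bound in (a) follows from \eqref{eq:Msum}, \eqref{eq:trace}, \eqref{eq:cacc} and \eqref{eq:per1}.

For the second bound, we use \eqref{eq:per2} and $\norm{\nabla(\chi_RP_1)}_2\le CR^{-3/2}$. They show that the first two terms of $\cR_k$ have dual norm at most $C|k|^{-1/2}(M_k(R)+|m_k|R^{-3/2})$. This sequence is $O(R^{-3/2})$ in $\ell^{6/5}$. The same sequence bounds $\norm{u_k}_{4,\partial B_R}$ for $k\neq0$, while $\norm{u_0}_{4,\partial B_R}\le CR^{-3/4}$. By Young's inequality, the norms $\norm{((u\cdot n)u)_k}_{2,\partial B_R}$ are $O(R^{-3/2})$ in $\ell^{3/2}$. We conclude by \eqref{eq:emb}, because $(|k|^{-1/4})\in\ell^6$.
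\end{proof}

\section{Existence and uniqueness in the truncated domains}\label{sec:exist}

As in \cite{ES}, we work with the forms
\begin{align*}
a(v,\phi)&=(\nabla v,\nabla\phi)+(\partial_1v,\phi)+((R^{-1}+\beta)v,\phi)_{\partial B_R},\\
c(v,w,\phi)&=(v\cdot\nabla w,\phi)-\tfrac12((v\cdot n)w,\phi)_{\partial B_R}.
\end{align*}
On $V_R$ we have $\operatorname{Re}a(v,v)=\norm v_R^2$. For real fields, $c(v,w,\phi)=-c(v,\phi,w)$ if $v$ is solenoidal and one of the three vanishes on $\Sigma$. Moreover,
\begin{equation}\label{eq:c}
|c(v,w,\phi)|\le C\norm v_R\norm w_R|\phi|_R .
\end{equation}
A \emph{weak solution} of \eqref{eq:trunc} is a solenoidal field $v\in L^2(\T;H^1(\Omega_R))\cap L^\infty(\T;L^2(\Omega_R))$ with trace $h$ on $\Sigma$ and the following two properties. First,
\[
\tfrac{\mathrm d}{\mathrm dt}(v,\phi)+a(v,\phi)+c(v,v,\phi)=(f,\phi)\qquad\text{for all }\phi\in V_R.
\]
Second, the energy inequality $\cE(v;v-\tilde h)\le0$ holds for some solenoidal extension $\tilde h\in H^1(\T;H^1(\Omega))$ of $h$, where
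\[
\cE(v;\phi)=\int_\T\big[a(v,\phi)+c(v,v,\phi)+(\partial_t\tilde h-f,\phi)\big]\dt .
\]
This is the class of \cite[Theorem 4.4]{ES}, whose proof also shows how to recover the pressure.

\begin{thm}\label{thm:exist}
Let $\zeta\ne0$, assume \eqref{eq:data}, and let $u$ be a nondegenerate physically reasonable solution of \eqref{eq:ext}. There are $R_0,\delta_0,C>0$ such that, for $R\ge R_0$, problem \eqref{eq:trunc} has exactly one weak solution $u_R$ with $\norm{u_R-u}_{\T,R}\le\delta_0$. It satisfies $\norm{u_R-u}_Y\le C/R$. In particular,
\begin{equation}\label{eq:upper}
\norm{\nabla(u_R-u)}_{L^2(\T\times\Omega_R)}+\norm{u_R-u}_{L^2(\T\times\partial B_R)}\le\frac CR .
\end{equation}
Every physically reasonable solution with $\esssup|x||u|<1/2$ is nondegenerate. For such a solution and large $R$, the field $u_R$ is the only weak solution of \eqref{eq:trunc}.
\end{thm}

\subsection{Linear theory}

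Define $A$, $\cN$, $\cK$ and $L$ by
\begin{gather*}
(Av)_k(\phi)=ik\omega(v_k,\phi)+a(v_k,\phi),\qquad\cN(v,w)_k(\phi)=\sum_jc(v_j,w_{k-j},\phi),\\
\cK w=\cN(u,w)+\cN(w,u),\qquad L=A+\cK .
\end{gather*}
Taking real and imaginary parts gives $|ik\omega\norm\phi_2^2+a(\phi,\phi)|\ge C^{-1}\norm\phi_{R,k}^2$ on $V_R$. By the Lax--Milgram lemma, $A$ is invertible mode by mode, with bounds independent of $k$ and $R$.

By \eqref{eq:c}, $|\cN(v,w)_k(\phi)|\le C\sigma_k|\phi|_R$, where $\sigma_k=\sum_j\norm{v_j}_R\norm{w_{k-j}}_R$. Young's inequality gives
\begin{equation}\label{eq:sigma}
\norm\sigma_{\ell^\infty}\le\norm v_{\T,R}\norm w_{\T,R},\qquad\norm\sigma_{\ell^{3/2}}\le\norm v_Y\norm w_Y .
\end{equation}
With \eqref{eq:emb} and H\"older's inequality we obtain, for $K\ge1$,
\begin{equation}\label{eq:N}
\begin{aligned}
\norm{\cN(v,w)}_{*,6/5}&\le CR^{1/2}\norm v_Y\norm w_Y,\\
\norm{1_{|k|>K}\,\cN(v,w)}_{*,6/5}&\le CK^{-1/12}\norm v_Y\norm w_Y .
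\end{aligned}
\end{equation}
For $w,\phi\in L^2(\T;V_R)$ we have
\begin{equation}\label{eq:Kform}
\langle\cK w,\phi\rangle=-\int_\T[c(u,\phi,w)+c(w,\phi,u)]\dt .
\end{equation}
Since $\norm{\nu^{-1}_{-1}}_{3,B^S}\le CS^{-1/3}$, it follows for $S_0\le S\le R$ that
\begin{equation}\label{eq:K}
\begin{aligned}
|\langle\cK w,\phi\rangle|&\le C\big(\norm{u\otimes w}_{L^2(\T\times\Omega_R)}+R^{-1}\norm w_{L^2(\T\times\partial B_R)}\big)\norm\phi_{\T,R}\\
&\le C\big(\norm w_{L^2(\T\times\Omega_S)}+S^{-1/3}\norm w_{\T,R}\big)\norm\phi_{\T,R},
\end{aligned}
\end{equation}
with $C$ independent of $S$.

\begin{lem}\label{lem:stab}
Let $u$ be nondegenerate and $R$ large. For real data with $\norm\ell_{*,2}<\infty$, the equation $Lw=\ell$ has a unique solution $w\in X_R$, and
\[
\norm w_X\le C\norm\ell_{*,2},\qquad\norm w_Y\le C\norm\ell_{*,6/5}.
\]
\end{lem}

\begin{proof}
Suppose that $R_j\to\infty$, $w^j\in X_{R_j}$, $\norm{w^j}_X=1$ and $\norm{Lw^j}_{*,2}\to0$. A subsequence converges weakly in $L^2(\T;H^1(B_S))$ for every $S$. The limit lies in $L^2(\T;\cD)$ and solves \eqref{eq:lin}, so it is zero. Rellich's theorem for each mode and $\sum|k|\norm{w^j_k}_2^2\le1$ show that $w^j\to0$ in $L^2(\T\times\Omega_S)$. By \eqref{eq:K},
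\[
1\le C\norm{Aw^j}_{*,2}\le o(1)+CS^{-1/3},
\]
which is false for large $S$. This proves the first estimate.

For $w\in Y_R$, we apply that estimate to the modes $|k|\le K$. For the other modes we invert $A$ and use \eqref{eq:N} and Lemma~\ref{lem:time}. This gives
\[
\norm w_Y\le C(K)\norm{Lw}_{*,6/5}+CK^{-1/12}\norm w_Y,
\]
and a large $K$ yields the second estimate.

For fixed $R$, the first line of \eqref{eq:K} shows that $A^{-1}\cK$ is compact on $X_R$. On $Y_R$ it is the norm limit of the compact operators $A^{-1}1_{|k|\le K}\cK$, by \eqref{eq:N}. The Fredholm alternative gives solvability in both spaces.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Existence.} Integration by parts gives $Au+\cN(u,u)=f+\cR$ on $V_R$. So $u_R=u+w$ satisfies the weak formulation if and only if
\begin{equation}\label{eq:w}
Lw=-\cR-\cN(w,w).
\end{equation}
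The norm $\norm\cdot_R$ controls $\norm\cdot_{2,\partial B_R}$ uniformly in $R$. Hence $\norm\cR_{*,6/5}\le C/R$ by Theorem~\ref{thm:res}(a), and $\norm{L^{-1}\cR}_Y\le C_1/R$. On the ball $\norm w_Y\le2C_1/R$, the map $w\mapsto-L^{-1}(\cR+\cN(w,w))$ has Lipschitz constant $O(R^{-1/2})$ by \eqref{eq:N}. For large $R$ it is a contraction of this ball and has a fixed point $w$.

By \eqref{eq:Y}, $u_R\in L^6(\T;H^1(\Omega_R))$. Thus $\partial_t(u_R-\tilde h)\in L^2(\T;V_R')$ for every extension $\tilde h$ as above. It follows that $u_R\in C(\T;L^2(\Omega_R))$ and $\cE(u_R;u_R-\tilde h)=0$.

\emph{Local uniqueness.} Let $v$ be a weak solution and $d=v-u_R$. From $v\in L^4(\T;L^3)$ and $2c(v,v,\phi)=(v\cdot\nabla v,\phi)-(v\cdot\nabla\phi,v)$ we get $\partial_t(v-\tilde h)\in L^{4/3}(\T;V_R')$. After mollifying in time, we may test the equation for $v$ with $u_R-\tilde h$ and the equation for $u_R$ with $v-\tilde h$. The sum is
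\[
\cE(v;u_R-\tilde h)+\cE(u_R;v-\tilde h)=0 .
\]
With the two energy relations we obtain $\cE(v;d)-\cE(u_R;d)\le0$. By \eqref{eq:c} and \eqref{eq:Y}, this gives
\begin{equation}\label{eq:d}
\norm d_{\T,R}^2\le\int_\T c(d,d,u_R)\dt\le\int_\T c(d,d,u)\dt+CR^{-1/2}\norm d_{\T,R}^2 .
\end{equation}
The last integral equals $-\langle\cK d,d\rangle$. By \eqref{eq:K}, there is a fixed $S$ such that, for large $R$,
\begin{equation}\label{eq:dloc}
\norm d_{\T,R}\le C\norm d_{L^2(\T\times\Omega_S)} .
\end{equation}
If no $\delta_0$ and $R_0$ as asserted existed, there would be a sequence $R\to\infty$ with $0<\norm d_{\T,R}\to0$. We have
\[
Ad=-\cK d-\cN(w,d)-\cN(d,w)-\cN(d,d).
\]
Put $\hat d=d/\norm d_{\T,R}$. By \eqref{eq:sigma}, every local weak limit of $\hat d$ solves \eqref{eq:lin}, and so it vanishes. By \eqref{eq:sigma} and \eqref{eq:emb}, also $\norm{\hat d_k}_{R,k}\le C|k|^{-1/4}$ for $k\neq0$. Thus $\norm{\hat d_k}_2\le C|k|^{-3/4}$, which is square summable. Hence $\hat d\to0$ in $L^2(\T\times\Omega_S)$, contradicting \eqref{eq:dloc}.

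\emph{Small flows.} Let $\eps_0=\esssup|x||u|<1/2$, and let $z\in L^2(\T;\cD)$ solve \eqref{eq:lin}. Lemma~\ref{lem:out} and \eqref{eq:conv} show that, near infinity, $z_k\in L^3$ and its pressure lies in $L^2$. We test the $k$-th equation with $(1-\chi_r)z_k$ and take the real part. The terms containing $\nabla\chi_r$ vanish as $r\to\infty$, since $\norm{z_k}_{2,B_{r/2,r}}=o(r^{1/2})$. Summing over $k$ and using Hardy's inequality, we get
\[
\norm{\nabla z}^2_{L^2(\T\times\Omega)}=\int_\T(z\cdot\nabla z,u)\dt\le2\eps_0\norm{\nabla z}^2_{L^2(\T\times\Omega)} .
\]
So $z=0$, and $u$ is nondegenerate.

On $B_R$, integration of $\Div(|d|^2x/|x|^2)$ gives $\norm{d/|x|}_2^2\le4\norm{\nabla d}_2^2+\frac2R\norm d_{2,\partial B_R}^2$. Therefore
\[
|c(d,d,u)|\le\eps_0\Big(\tfrac14\norm{d/|x|}_2^2+\norm{\nabla d}_2^2+\tfrac1{2R}\norm d^2_{2,\partial B_R}\Big)\le2\eps_0\norm d_R^2 .
\]
For large $R$, \eqref{eq:d} now forces $d=0$ for every weak solution $v$.
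\end{proof}

\begin{rem}\label{rem:generic}
Let $u$ be physically reasonable. Then $\lambda u$ is a physically reasonable solution for the data $\lambda h$ and $\lambda f+(\lambda^2-\lambda)u\cdot\nabla u$, which satisfy \eqref{eq:data} if $\nabla u$ is bounded. It is degenerate only for a discrete set of $\lambda\in\R$. To see this, let $w\in L^2(\T;\cD)$. As $R\to\infty$, the fields $A^{-1}\cK w$ converge locally weakly to an element $Tw$ of
\[
X_\infty=\Big\{z\in L^2(\T;\cD):\sum_{k\neq0}|k|\norm{z_k}_2^2<\infty\Big\}.
\]
The limit is unique because the zero flow is nondegenerate. By \eqref{eq:K}, the norm of $Tw$ is at most $C\norm{u\otimes w}_{L^2(\T\times\Omega)}$, so $T$ is compact on $X_\infty$. Finally, $\lambda u$ is degenerate exactly when $-1/\lambda$ is an eigenvalue of $T$.
\end{rem}

\section{The Oseen problem in a large ball}\label{sec:ball}

By Theorem~\ref{thm:res}, the main part of the right-hand side of \eqref{eq:w} is $R^{-2}g_F$. In this section we remove the body and take $a$ and $\norm\cdot_R$ over $B_R$. Let $W_R\in H^1(B_R)^3$ be the solenoidal field with
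\begin{equation}\label{eq:model}
a(W_R,\phi)=R^{-2}(g_F(n),\phi)_{\partial B_R}\quad\text{for all solenoidal }\phi\in H^1(B_R)^3 .
\end{equation}
It exists by the Lax--Milgram lemma, and $\norm{W_R}_R\le C/R$. It does not change if $g_F$ is replaced by $\mathring g_F=g_F-F_1n/(8\pi)$.

\begin{thm}\label{thm:ball}
As $R\to\infty$, the numbers $R^2\norm{\nabla W_R}_2^2$ have a limit $D_F$, and the functions $R^2W_R(R\,\cdot)$ have a limit $b_F$ in $L^2(\Sph)$. These satisfy
\begin{equation}\label{eq:circle}
2D_F+\norm{b_F-\mathring g_F}_{2,\Sph}^2=\norm{\mathring g_F}_{2,\Sph}^2 .
\end{equation}
If $F\ne0$, then $D_F>0$ and $b_F\ne0$.
\end{thm}

Put $\eps=1/R$, $B=B_1$, $g=\mathring g_F$ and $W^\eps=R^2W_R(R\,\cdot)$, so that $R^2\norm{\nabla W_R}_2^2=\eps\norm{\nabla W^\eps}_2^2$. Since $\Div\colon H^1(B)^3\to L^2(B)$ is onto, there is a unique $Q^\eps\in L^2(B)$ with
\begin{equation}\label{eq:eps}
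\eps(\nabla W^\eps,\nabla\phi)+(\partial_1W^\eps,\phi)-(Q^\eps,\Div\phi)+((\eps+\beta)W^\eps,\phi)_\Sph=(g,\phi)_\Sph
\end{equation}
for all $\phi\in H^1(B)^3$. In particular,
\begin{equation}\label{eq:epsen}
\eps\norm{\nabla W^\eps}_2^2+(\eps+\tfrac12)\norm{W^\eps}_{2,\Sph}^2=(g,W^\eps)_\Sph\le C .
\end{equation}
The solution is linear in $F$ and equivariant under the orthogonal maps that fix $e_1$. Hence $Q^\eps$ contains only the azimuthal modes $e^{im\varphi}$ with $|m|\le1$. The subscripts $n$ and $\tau$ denote normal and tangential parts on $\Sph$.

\begin{lem}\label{lem:limit}
The triples $(W^\eps,Q^\eps,W^\eps|_\Sph)$ are bounded in $L^2$. Let $(W,Q,b)$ be their weak limit along a sequence $\eps\to0$. Then, for smooth $\phi$ and $\eta$ on $\overline B$,
\begin{gather}
-(W,\partial_1\phi)-(Q,\Div\phi)+((\beta+\mu)b,\phi)_\Sph=(g,\phi)_\Sph,\qquad(W,\nabla\eta)=(b_n,\eta)_\Sph,\label{eq:euler}\\
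j:=(g-\beta b)_\tau=0\quad\text{on }\{\mu<0\}.\label{eq:inflow}
\end{gather}
Along the same sequence,
\begin{equation}\label{eq:D}
\liminf\eps\norm{\nabla W^\eps}_2^2\ge D:=\int_{\Sph\cap\{\mu>0\}}\frac{|j|^2}{2\mu}.
\end{equation}
\end{lem}

\begin{proof}
Take $\phi=\nabla\eta$ in \eqref{eq:eps}, where $\eta\in H^2\cap H^1_0(B)$ solves $\Delta\eta=Q^\eps$. As $\partial_1W^\eps$ is solenoidal, $(\partial_1W^\eps,\nabla\eta)=0$. So \eqref{eq:epsen} gives $\norm{Q^\eps}_2\le C$. Next take $\phi=-x_1W^\eps$. Then
\[
(\partial_1W^\eps,\phi)=\tfrac12\norm{W^\eps}_2^2-\tfrac12\norm{\mu W^\eps}_{2,\Sph}^2,
\]
and all other terms are bounded by $C(1+\norm{W^\eps}_2)$. Thus $\norm{W^\eps}_2\le C$. Integrating by parts and passing to the limit, we obtain \eqref{eq:euler}.

To resolve the boundary layer, set $Y^\eps(n,\sigma)=\eps(\partial_rW^\eps)((1-\eps\sigma)n)$. Then
\[
\int_0^{1/\eps}\!\!\int_\Sph|Y^\eps|^2(1-\eps\sigma)^2\le\eps\norm{\nabla W^\eps}_2^2 .
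\]
Along a subsequence realizing the lower limit in \eqref{eq:D}, $Y^\eps$ converges locally weakly to some $Y\in L^2(\Sph\times(0,\infty))$, and $\norm Y_2^2$ is at most that lower limit.

We test \eqref{eq:eps} with $\phi=\vartheta(n)\varrho((1-|x|)/\eps)$, where $\vartheta$ is a smooth tangential field and $\varrho\in C_c^\infty([0,\infty))$. The field $\phi$, its tangential derivatives and its divergence are $O(\eps^{1/2})$ in $L^2(B)$. So the pressure term and the tangential part of the viscous term tend to zero. So does $((\partial_1-\mu\partial_r)W^\eps,\phi)$, after integration by parts on spheres. What remains is
\[
\int_0^\infty\!\!\int_\Sph Y\cdot\vartheta\,(\mu\varrho-\varrho')=\varrho(0)\int_\Sph j\cdot\vartheta .
\]
This means that $Y_\tau=je^{-\mu\sigma}$. Since $Y\in L^2$, both \eqref{eq:inflow} and \eqref{eq:D} follow.
\end{proof}

The next lemma shows that this layer accounts for all of the dissipation.

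\begin{lem}\label{lem:energy}
Let $g,b\in L^2(\Sph)^3$, $W\in L^2(B)^3$ and $Q\in L^2(B)$ satisfy \eqref{eq:euler} and \eqref{eq:inflow}. Assume that $Q$ contains only azimuthal modes with $|m|\le1$. Then
\begin{equation}\label{eq:limen}
D+\tfrac12\norm b_{2,\Sph}^2=(g,b)_\Sph .
\end{equation}
\end{lem}

\begin{proof}
Take $\phi=\nabla\eta$ with $\eta|_\Sph=0$ in \eqref{eq:euler}. As $(W,\nabla\partial_1\eta)=(\mu b_n,\partial_r\eta)_\Sph$, we find $(Q,\Delta\eta)=(q,\partial_r\eta)_\Sph$ with
\begin{equation}\label{eq:q}
q=\beta b_n-g_n\in L^2(\Sph).
\end{equation}
So $Q$ is the Poisson integral of $q$. Expand it as $Q=\sum_lQ^{(l)}$ in homogeneous harmonic polynomials of degree $l$. The Legendre functions satisfy
\begin{gather*}
\partial_1\big(|x|^{l+1}P_{l+1}^m(\mu)e^{\pm im\varphi}\big)=(l+1+m)|x|^lP_l^m(\mu)e^{\pm im\varphi},\\
\int_{-1}^1|P_l^m|^2=\frac2{2l+1}\frac{(l+m)!}{(l-m)!}.
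\end{gather*}
Only $m=0,1$ occur. Hence $-Q^{(l)}=\partial_1\Theta^{(l)}$ for a homogeneous harmonic polynomial $\Theta^{(l)}$ of degree $l+1$, with the same azimuthal modes, such that
\[
\norm{\nabla\Theta^{(l)}}_{2,\Sph}^2=(l+1)(2l+3)\norm{\Theta^{(l)}}_{2,\Sph}^2\le C\norm{Q^{(l)}}_{2,\Sph}^2 .
\]
By orthogonality, $\sum_l\nabla\Theta^{(l)}$ converges in $L^2(\Sph)$ and in $L^2(B)$. Its sum is the gradient of a harmonic function $\Theta$ with $\partial_1\Theta=-Q$. All integrations by parts involving $\Theta$ below are justified by taking partial sums.

Put $V=W-\nabla\Theta$. Since $g-\beta b=j-qn$, the identities \eqref{eq:euler} become
\[
(V,\partial_1\phi)=(\mu(b-\nabla\Theta)-j,\phi)_\Sph,\qquad(V,\nabla\eta)=(b_n-\partial_r\Theta,\eta)_\Sph .
\]
The first shows that $V$ is independent of $x_1$, and that its values on $\Sph$ satisfy
\begin{equation}\label{eq:V}
\nabla\Theta+V=b-j/\mu\quad\text{on }\Sph .
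\end{equation}
By \eqref{eq:inflow}, $V\in L^2(\Sph^-)$. As $V$ is even in $\mu$, it lies in $L^2(\Sph)$. The second identity now reads $(V,\nabla\eta)=(V_n,\eta)_\Sph$. Using $q=-\partial_1\Theta$ and $b_n=\partial_r\Theta+V_n$, we write
\begin{align*}
\int_\Sph\Big(\frac\mu2|\nabla\Theta+V|^2+qb_n\Big)
={}&\int_\Sph\Big(\frac\mu2|\nabla\Theta|^2-\partial_1\Theta\,\partial_r\Theta\Big)+\int_\Sph\frac\mu2|V|^2\\
&+\int_\Sph\big(\mu V\cdot\nabla\Theta-V_n\partial_1\Theta\big).
\end{align*}
The first integral on the right vanishes by the divergence theorem, and the second by parity. The third vanishes because, for each partial sum, both of its terms give $(V,\nabla\partial_1\Theta)$. By \eqref{eq:V}, the integrand on the left is
\[
\frac\mu2|b|^2+\frac{|j|^2}{2\mu}-b\cdot(j-qn)=\frac12|b|^2+\frac{|j|^2}{2\mu}-g\cdot b .
\]
This proves \eqref{eq:limen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
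Apply Lemma~\ref{lem:energy} with $g=0$ to the difference of two limits from Lemma~\ref{lem:limit}. It shows that $b$, and hence $D$, does not depend on the sequence. By \eqref{eq:epsen} and \eqref{eq:limen},
\[
\eps\norm{\nabla W^\eps}_2^2+\tfrac12\norm{W^\eps}_{2,\Sph}^2\to D+\tfrac12\norm b_{2,\Sph}^2 .
\]
The lower limit of each term on the left is at least the corresponding term on the right. So both terms converge, and $W^\eps\to b$ strongly in $L^2(\Sph)$. Identity \eqref{eq:circle} is a rewriting of \eqref{eq:limen}.

By \eqref{eq:limen}, $b=0$ implies $D=0$. It remains to show that $D=0$ implies $F=0$. If $D=0$, then $\beta b_\tau=g_\tau$ on $\Sph$. By \eqref{eq:H}, $|g_\tau|=|F_L|/(8\pi)$. Since $1/\beta\notin L^2(\Sph)$, we get $F_L=0$. Thus $g=\lambda\mu n$ with $\lambda=F_1/(8\pi)$, and $b_\tau=0$.

Now $\Theta$ and $V$ are axisymmetric. As $V$ is solenoidal and independent of $x_1$, we have $V\cdot e_\rho=0$. The $e_\theta$-component of \eqref{eq:V} gives $\partial_\mu(\Theta|_\Sph)=-V_1$, which is even in $\mu$. So, up to a constant, $\Theta$ is odd in $x_1$. Hence $q=-\partial_1\Theta$ is even in $\mu$ and $b_n=\partial_r\Theta+\mu V_1$ is odd. The odd part of \eqref{eq:q} then yields $b_n=2\lambda\mu$.

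Finally, take $\phi=(2x_1,-x_2,-x_3)$ and $\eta=2x_1$ in \eqref{eq:euler}. As $\partial_1\phi=\nabla\eta$, $\phi_n=3\mu^2-1$ and $(g,\phi)_\Sph=0$, we obtain
\[
0=\int_\Sph\Big(\frac{1+\mu}2(3\mu^2-1)-2\mu\Big)b_n=\lambda\int_\Sph(3\mu^4-5\mu^2)=-\frac{64\pi}{15}\lambda .
\]
So $F=0$.
\end{proof}

\section{Asymptotics of the truncation error}\label{sec:err}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
There are positive absolute constants $\alpha_D,\alpha_L,\gamma_D,\gamma_L$ and
\[
\kappa_D\in\Big[\frac1{8\pi},\frac1{6\pi}\Big],\qquad\kappa_L\in\Big[\frac1{16\pi},\frac{11}{48\pi}\Big]
\]
with the following property. Let $u$ and $u_R$ be as in Theorem~\ref{thm:exist}, and let $F=F_D+F_L$ be defined by \eqref{eq:F}. Then
\begin{align}
\lim_{R\to\infty}R^2\norm{\nabla(u_R-u)}^2_{L^2(\T\times\Omega_R)}&=|\zeta|^{-1}\big(\alpha_D|F_D|^2+\alpha_L|F_L|^2\big),\label{eq:main1}\\
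\lim_{R\to\infty}R^2\norm{u_R-u}^2_{L^2(\T\times\partial B_R)}&=|\zeta|^{-2}\big(\gamma_D|F_D|^2+\gamma_L|F_L|^2\big).\label{eq:main2}
\end{align}
Moreover, there is a solenoidal solution $U$ of \eqref{eq:lin}, vanishing on $\Sigma$, such that
\begin{equation}\label{eq:main3}
R^2(u_R-u)\to U\quad\text{in }L^2(\T;H^1(\Omega_S))\text{ for every }S\ge S_0 .
\end{equation}
It tends to $U_\infty=|\zeta|^{-1}(\kappa_DF_D+\kappa_LF_L)$ at infinity in the sense that
\begin{equation}\label{eq:main4}
\lim_{S\to\infty}S^{-3}\int_{\T\times\Omega_S}|U-U_\infty|^2=0,
\end{equation}
and $U=0$ if and only if $F=0$.
\end{thm}

Throughout this section, $w=u_R-u$.

\subsection{The error in the energy norm}

For solenoidal $v\in H^1(B_{2S_0})^3$, let $\Lambda v=(1-\chi_{2S_0})v+\mathsf B[\nabla\chi_{2S_0}\cdot v]$. This field is solenoidal, lies in $H^1_0(B_{2S_0})^3$ and equals $v$ on $B_{S_0}$. The operator $\Lambda$ is bounded in $H^1$.

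\begin{proof}[Proof of \eqref{eq:main1} and \eqref{eq:main2}]
The fields $RW_R$ are bounded in $L^6(B_R)$ and solve the homogeneous Oseen system. Their local weak limits are entire solutions in $L^6$, hence zero. By interior regularity, $\norm{W_R}_{H^1(B_S)}=o(R^{-1})$ for every $S$.

Put $W^\flat=W_R-\Lambda W_R\in V_R$. By \eqref{eq:w} and \eqref{eq:model},
\[
L(w-W^\flat)=-(\cR+R^{-2}g_F)+A\Lambda W_R-\cK W^\flat-\cN(w,w).
\]
Each term on the right is $o(R^{-1})$ in $\norm\cdot_{*,2}$. This follows, in order, from Theorem~\ref{thm:res}, the local estimate just proved, \eqref{eq:K} with $S$ arbitrarily large, and \eqref{eq:N}. Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:close}
\norm{w-W_R}_{\T,R}=o(R^{-1}),\qquad\norm{\nabla w}_{L^2(\T\times\Omega_S)}=o(R^{-1})\quad\text{for every }S.
\end{equation}
By Theorem~\ref{thm:ball}, the limits in \eqref{eq:main1} and \eqref{eq:main2} exist and equal $D_F$ and $\norm{b_F}^2_{2,\Sph}$. These are positive definite quadratic forms in $F$, invariant under the orthogonal maps that fix $e_1$. So they have the stated form. Undoing the scaling gives the powers of $|\zeta|$.
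\end{proof}

\subsection{The error on bounded sets}

For $|y|\le R/4$ and $e\in\R^3$, put $Z^y(x)=\Gamma(y-x)e$ and $\Pi^y(x)=P(x-y)\cdot e$. We define the velocity $J_R(y)$ induced at $y$ by the artificial boundary through
\[
J_R(y)\cdot e=-(\cR_0,Z^y)_{\partial B_R}-(w_0,\cB^-(Z^y,\Pi^y))_{\partial B_R}.
\]

\begin{lem}\label{lem:J}
For $|y|\le R/4$,
\[
|J_R(y)|\le CR^{-2}(\log R+|y|^{1/2}),\qquad|J_R(y)-J_R(0)|\le C(1+|y|)^3R^{-5/2}.
\]
Moreover, $R^2J_R(0)\to U_\infty$, with $\kappa_D,\kappa_L$ as in Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
Let $|e|=1$. Norms are taken on $\partial B_R$ unless indicated otherwise. By \eqref{eq:Gamma} and \eqref{eq:surf},
\begin{equation}\label{eq:Z}
\norm{Z^y}_1\le C\log R,\qquad\norm{Z^y}_2\le CR^{-1/2},\qquad\norm{\nabla Z^y}_2+\norm{\Pi^y}_2\le CR^{-1}.
\end{equation}
Where $\mu\le0$ we have $|\cR_0|\le CR^{-2}$, and where $\mu\ge0$ we have $|Z^y|\le CR^{-2}$. Also $\norm{\cR_0}_1\le C$. Hence $|(\cR_0,Z^y)|\le CR^{-2}\log R$.

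The directions of $x$ and $x-y$ differ by at most $C|y|/R$, so
\[
1+\mu=\tfrac12|n+e_1|^2\le Cs(y-x)/R+C|y|^2/R^2 .
\]
Therefore $\norm{\cB^-(Z^y,\Pi^y)}_2\le CR^{-1}+C|y|^2R^{-5/2}\le CR^{-1}(1+|y|^{1/2})$. As $\norm{w_0}_2\le C/R$, the first estimate follows.

The function $s$ is Lipschitz. So the mean value theorem bounds $Z^y-Z^0$, $\nabla(Z^y-Z^0)$ and $\Pi^y-\Pi^0$ by $C(1+|y|)^3$ times $\nu^{-3/2}_{-3/2}(-x)$, $\nu^{-2}_{-2}(-x)$ and $R^{-3}$, respectively. By \eqref{eq:surf} and the same splitting of the sphere,
\[
|(\cR_0,Z^y-Z^0)|+R^{-1}\norm{\cB^-(Z^y-Z^0,\Pi^y-\Pi^0)}_2\le C(1+|y|)^3R^{-5/2}.
\]
This gives the second estimate.

To compute the limit, we apply Lemma~\ref{lem:steady} to $(\Gamma e,P\cdot e)$ and reflect in the origin. It shows that $R^2\cB^-(Z^0,\Pi^0)(Rn)\to-g_e(-n)$ in $L^2(\Sph)$, and that
\[
R^2Z^0(Rn)\to Z^\infty(n):=-\frac{(\sH(-n)-n\otimes n)e}{4\pi(1+\mu)}\quad(n\ne-e_1),\qquad|R^2Z^0(Rn)|\le\frac C{1+\mu}.
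\]
Integrating the equation for $(Z^0,\Pi^0)$ over $B_R$ gives $\int_{\partial B_R}(\Pi^0n-\mu Z^0-\partial_rZ^0)=e$. Here $\int\Pi^0n=e/3$ and $\norm{\nabla Z^0}_1\le CR^{-1/2}$. Thus $\int_{\partial B_R}\mu Z^0\to-\frac23e$.

We have $-R^2(\cR_0,Z^0)=\int_\Sph g^R\cdot R^2Z^0(R\,\cdot)$. By \eqref{eq:Z}, the term of size $C/R$ in Theorem~\ref{thm:res}(c) does not contribute in the limit, so we omit it from $g^R$. Then
\[
|g^R+\mu g^R(-e_1)|\le C(1+\mu)^{1/4}\quad\text{on }\Sph^-.
\]
Dominated convergence on $\Sph^-$ and $L^2$-convergence on the other hemisphere give
\[
-R^2(\cR_0,Z^0)\to I(F,e):=\tfrac23\,g_F(-e_1)\cdot e+\int_\Sph\big(g_F+\mu g_F(-e_1)\big)\cdot Z^\infty .
\]
By symmetry, the bilinear form $I$ is diagonal and $I(e_2,e_2)=I(e_3,e_3)$. For $F=e=e_1$ we have $g_F=(1+\mu)n/(8\pi)$ and $Z^\infty=n/(4\pi)$, so $I=1/(8\pi)$. For $F\perp e_1$ we have $g_F(-e_1)=F/(8\pi)$. The sum of the integrands for $F=e=e_2$ and $F=e=e_3$ is a trace, so it may be computed in the basis $e_\rho,e_\varphi$. By \eqref{eq:H} it equals $(1-\mu-\mu^2)/(32\pi^2)$. Hence $I(e_2,e_2)=\frac1{12\pi}+\frac1{24\pi}=\frac1{8\pi}$.

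By \eqref{eq:close} and Theorem~\ref{thm:ball}, $R^2w_0(R\,\cdot)\to b_F$ in $L^2(\Sph)$, and $b_F$ has zero flux. Altogether,
\[
\lim_{R\to\infty}R^2J_R(0)\cdot e=\frac{F\cdot e}{8\pi}+(\mathring g_e(-\,\cdot),b_F)_\Sph .
\]
By symmetry the right-hand side has the form $(\kappa_DF_D+\kappa_LF_L)\cdot e$. From \eqref{eq:g} and \eqref{eq:H} we compute
\[
(\mathring g_e(-\,\cdot),\mathring g_e)_\Sph=\frac1{48\pi}\quad(e=e_1,e_2),\qquad
\norm{\mathring g_{e_1}}^2_{2,\Sph}=\frac1{48\pi},\qquad\norm{\mathring g_{e_2}}^2_{2,\Sph}=\frac1{12\pi}.
\]
By \eqref{eq:circle}, $|(\mathring g_e(-\,\cdot),b_e-\mathring g_e)_\Sph|\le\norm{\mathring g_e}_{2,\Sph}^2$. So $|\kappa_D-\frac7{48\pi}|\le\frac1{48\pi}$ and $|\kappa_L-\frac7{48\pi}|\le\frac1{12\pi}$.
\end{proof}

We turn to the adjoint problem. Fix $S\ge S_0$, and let $\psi$ be a functional of norm at most one on $L^2(\T;H^1(\Omega_S)^3)$. Until the end of the proof of \eqref{eq:main3}, constants and $o$-terms may depend on $S$, but they are uniform in $\psi$.

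By Lemma~\ref{lem:stab} and duality, there is $z^R\in X_R$ with $\norm{z^R}_X\le C$ and $\langle L\phi,z^R\rangle=\psi(\phi)$ for all $\phi\in X_R$. Choose a local weak limit $z\in L^2(\T;\cD)$ as $R\to\infty$. It satisfies
\begin{equation}\label{eq:z}
\norm{\nabla z}_{L^2(\T\times\Omega)}^2+\sum_{k\ne0}|k|\norm{z_k}_2^2\le C,
\end{equation}
and $\langle L\phi,z\rangle=\psi(\phi)$ whenever $\phi\in X_R$ vanishes near $\partial B_R$. By \eqref{eq:Kform}, there are pressures $q_k$ with
\[
\cL_k^-z_k+\nabla q_k=G_k\quad\text{in }B^S,\qquad G\cdot\phi:=(u\cdot\nabla z)\cdot\phi+(\phi\cdot\nabla z)\cdot u .
\]
Since $[G]\le C\nu^{-1}_{-1}[\nabla z]$, Lemma~\ref{lem:out} applies to every mode. We normalize $q_k$ and define $M_k$ as in that lemma, and write $N$ for the field it provides for $k=0$.

\begin{lem}\label{lem:adj}
We have $\norm{|x|^{3/4}N}_1\le C$ and, for large $r$,
\begin{gather*}
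\norm{z_\perp}_{L^2(\T;H^1(B^r))}+\Big(\sum_{k\ne0}\frac{M_k(r)^2}{|k|}\Big)^{1/2}+\norm N_{6/5,B^r}\le Cr^{-4/3},\\
\norm z_{L^2(\T;L^3(B^r))}\le Cr^{-1/3}.
\end{gather*}
\end{lem}

\begin{proof}
By H\"older's inequality, $\norm{[G]}_{1,\Omega_r}\le C(\log r)^{1/2}$ and $\norm{[G]}_{6/5,B^r}\le Cr^{-1/3}$. So \eqref{eq:tail}, \eqref{eq:mink} and \eqref{eq:z} give
\begin{equation}\label{eq:z1}
\norm{\nabla z_0}_{2,B^r}^2+\sum_{k\ne0}|k|^{-1}\norm{q_k}_{2,B^r}^2\le Cr^{-2/3}.
\end{equation}
Let $\tau(r)=\norm{z_\perp}_{L^2(\T;H^1(B^r))}$, which is bounded. By \eqref{eq:per1}, \eqref{eq:z1} and $|G|\le C|\nabla z|/|x|$,
\[
\tau(r)\le C\Big(\sum_{k\ne0}\frac{M_k(r)^2}{|k|}\Big)^{1/2}\le Cr^{-4/3}+Cr^{-1}\tau(r/2).
\]
Two iterations prove the bounds for $\tau$ and $M_k$.

For $N$ we use that the wakes of $u$ and $z$ point in opposite directions. We start from
\begin{equation}\label{eq:G0}
|G_0|\le C\nu^{-1}_{-1}|\nabla z_0|+C|x|^{-2}[\nabla z_\perp].
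\end{equation}
Let $H_r=\{x_1>r\}$. For $x\in H_r$ and $y\notin H_{r/2}$ we have $|x-y|\ge r/2$ and $|\nabla\Gamma(y-x)|\le C|x-y|^{-3}$. Moreover, $\norm{|x|^{-3}}_{3/2,B^{r/2}}\le C/r$. Young's inequality, \eqref{eq:conv} and \eqref{eq:G0} therefore give
\[
\norm{\nabla z_0}_{2,H_r}\le Cr^{-1}\norm N_{6/5}+C\norm{G_0}_{6/5,H_{r/2}}\le Cr^{-1}+Cr^{-1/3}\norm{\nabla z_0}_{2,H_{r/2}} .
\]
After three iterations, $\norm{\nabla z_0}_{2,H_r}\le C/r$.

We insert this bound in \eqref{eq:G0} on the set $\{x_1>|x|/2\}$. On its complement we use $\nu^{-1}_{-1}\le C|x|^{-2}$ and \eqref{eq:z1}. The result is $\norm N_{6/5,B^r}\le Cr^{-4/3}$. Hence $\norm N_{1,B_{r,2r}}\le Cr^{-5/6}$, which gives the weighted $L^1$-bound. Finally, by \eqref{eq:conv},
\[
\norm{z_0}_{3,B^r}\le\norm\Gamma_{3,B^{r/2}}\norm N_1+C\norm N_{6/5,B^{r/2}}\le Cr^{-1/3},
\]
and the corresponding norm of $z_\perp$ is at most $C\tau(r)$.
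\end{proof}

\begin{proof}[Proof of \eqref{eq:main3}]
Let $\hat N=1_{B^{R/4}}N$, $\hat z=\Gamma^-*\hat N$ and $\hat q=P*\hat N$. By \eqref{eq:conv} and Lemma~\ref{lem:adj},
\begin{equation}\label{eq:zhat}
\norm{\hat N}_{6/5}+\norm{\nabla\hat z}_2+\norm{\hat z}_3+\norm{\Lambda\hat z}_{H^1}\le CR^{-4/3}.
\end{equation}
We test \eqref{eq:w} with $\tilde z=z-\hat z+\Lambda\hat z\in X_R$. Near $\partial B_R$,
\begin{equation}\label{eq:ztilde}
\tilde z_0(x)=\int_{B_{R/4}}\Gamma(y-x)N(y)\,\mathrm dy,\qquad
(q_0-\hat q)(x)=\int_{B_{R/4}}P(x-y)\cdot N(y)\,\mathrm dy .
\end{equation}
So $\norm{\tilde z_0}_{2,\partial B_R}\le CR^{-1/2}$ by \eqref{eq:Z}. By \eqref{eq:trace} and Lemma~\ref{lem:adj}, $\tilde z_\perp=z_\perp$ is $O(R^{-4/3})$ in $L^2(\T\times\partial B_R)$.

Each $w_k$ is the sum of two elements of $V_R$, one vanishing near $\partial B_R$ and the other on $B_{2S}$. For the first we use the weak equation for $z$, and for the second we integrate by parts. With $\langle G,w\rangle=\int_\T(G,w)\dt$, this gives
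\[
\langle Aw,z\rangle=\psi(w)+\langle G,w\rangle+\sum_k(w_k,\cB^-(z_k,q_k))_{\partial B_R}.
\]
By \eqref{eq:per2} and Lemma~\ref{lem:adj}, the terms with $k\ne0$ add up to at most $CR^{-4/3}\norm w_X\le CR^{-7/3}$. Further, \eqref{eq:zhat} and \eqref{eq:Kform} yield
\begin{align*}
\langle Aw,\hat z-\Lambda\hat z\rangle&=(w_0,\cB^-(\hat z,\hat q))_{\partial B_R}+(w_0,\hat N)-a(w_0,\Lambda\hat z)\\
&=(w_0,\cB^-(\hat z,\hat q))_{\partial B_R}+O(R^{-7/3}),\\
\langle\cK w,\tilde z\rangle&=-\langle G,w\rangle+O(R^{-7/3}).
\end{align*}
In the last line, the boundary integrals are $O(R^{-5/2})$ because $|u|\le C/R$ on $\partial B_R$. Consequently,
\begin{equation}\label{eq:left}
\langle Lw,\tilde z\rangle=\psi(w)+(w_0,\cB^-(\tilde z_0,q_0-\hat q))_{\partial B_R}+O(R^{-7/3}).
\end{equation}

On the right-hand side of \eqref{eq:w}, Theorem~\ref{thm:res}(a) gives $\langle\cR,\tilde z\rangle=(\cR_0,\tilde z_0)_{\partial B_R}+O(R^{-7/3})$. For fixed large $r$,
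\[
|c(w,w,\tilde z)|\le C\norm w_R\norm{\nabla w}_{2,\Omega_r}\norm{\tilde z}_3+C\norm w_R^2\big(\norm{\tilde z}_{3,B^r}+\norm{\tilde z}_{2,\partial B_R}\big).
\]
Interpolation between \eqref{eq:close} and \eqref{eq:Y} shows that $\nabla w$ is $o(R^{-1})$ in $L^4(\T;L^2(\Omega_r))$. Hence $R^2|\langle\cN(w,w),\tilde z\rangle|\le o(1)+Cr^{-1/3}$. As $r$ is arbitrary, the nonlinear term is $o(R^{-2})$. With \eqref{eq:left} and \eqref{eq:ztilde} we arrive at
\[
\psi(w)=\int_{B_{R/4}}J_R(y)\cdot N(y)\,\mathrm dy+o(R^{-2}).
\]
We use the second estimate of Lemma~\ref{lem:J} for $|y|\le R^{1/10}$ and the first for $|y|>R^{1/10}$. Since $\norm{|y|^{3/4}N}_1\le C$, we conclude that
\begin{equation}\label{eq:dual}
R^2\psi(w)=U_\infty\cdot\int_{\R^3}N+o(1),
\end{equation}
uniformly in $\psi$. The first term on the right does not depend on $R$. So $R^2w$ satisfies the Cauchy criterion in $L^2(\T;H^1(\Omega_S))$ as $R\to\infty$, which proves \eqref{eq:main3}.

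Multiply \eqref{eq:w} by $R^2$ and test with compactly supported fields. The nonlinear term is now $O(R^{-2})$, so the limit $U$ solves \eqref{eq:lin}. If $F=0$, then $U=0$ by \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main4}]
In this proof the constants are independent of $S$. Take $\psi(\phi)=\int_\T(\sigma,\phi)\dt$, where $\sigma$ is supported in $\T\times\Omega_S$ and $\norm\sigma_{L^2}\le S^{-3/2}$. Then $\norm{\sigma_0}_1\le C$ and $\norm\sigma_{L^2(\T;L^{6/5})}\le CS^{-1/2}$. By Lemma~\ref{lem:stab}, the adjoint solution satisfies $\norm{\nabla z}_{L^2(\T\times\Omega)}\le CS^{-1/2}$.

Apply Lemma~\ref{lem:out} to $z_0$ in $B^{S_0}$, with right-hand side $G_0+\sigma_0$. This gives a field $N'$ that equals $G_0+\sigma_0$ in $B^{2S_0}$ and has $\norm{N'}_{2,B_{2S_0}}\le CS^{-1/2}$. The potentials $P*N'$ and $P*N$ agree near infinity, so $\int N'=\int N$.

Since $\norm{\sigma_0}_{6/5,B^r}\le Cr^{-1/2}$, estimate \eqref{eq:tail} again gives $\norm{\nabla z_0}_{2,B^r}\le Cr^{-1/3}$. By \eqref{eq:G0},
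\[
\norm{G_0}_{1,B_{r,2r}}\le C\min\{S^{-1/2},r^{-1/3}\}.
\]
Summing over dyadic shells, we get $\norm{G_0}_1\le CS^{-1/2}\log S$. By \eqref{eq:dual},
\[
|\psi(U-U_\infty)|=\Big|U_\infty\cdot\int(N'-\sigma_0)\Big|\le CS^{-1/2}\log S .
\]
The supremum over $\sigma$ gives \eqref{eq:main4}. In particular, $U\ne0$ if $F\ne0$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
If $F\ne0$, each of the two terms in \eqref{eq:upper} is of exact order $R^{-1}$, and the error on $\Omega_S$ is of exact order $R^{-2}$ for all large $S$. This case occurs already for the data of \cite{ES}. Indeed, let $e\in\R^3$ and let $m$ be a smooth function on $\T$ with mean zero. Then
\[
u=\Gamma e+mP,\qquad p=P\cdot e+m'E-mP_1
\]
solve \eqref{eq:ext} with $f=u\cdot\nabla u$ and $h=u|_\Sigma$, and here $F=e$. For $m=0$, small $e$ and $\Sigma$ of class $C^2$, the hypotheses of \cite[Theorem 5.1]{ES} hold. By Remark~\ref{rem:generic}, the same family contains nondegenerate flows of arbitrarily large amplitude and with arbitrarily large oscillating flux.
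\end{rem}

\begin{rem}
By \eqref{eq:main3}, the extrapolated field $(4u_{2R}-u_R)/3$ approximates $u$ on bounded sets with error $o(R^{-2})$. For $F=0$ the theorem gives the rates $o(R^{-1})$ and $o(R^{-2})$, but not the exact orders. Degenerate flows are not covered. Among them are self-sustained oscillations under time-independent data, for which $\partial_tu$ solves \eqref{eq:lin} and the period should be treated as an unknown.
\end{rem}

\end{document}
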